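# Change-point detection in high-dimensional precision matrices at nearly linear sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avanesov and Buzun test for a break in a sparse precision matrix by comparing de-sparsified estimators on adjacent windows. They justify their bootstrap when the row sparsity is below the square root of the window size and the fourth root of the calibration sample size. We show that, with the node-wise lasso, the test keeps its level for sparsity nearly linear in both sizes and for any number of windows. For Gaussian data we find the exact sparsity threshold, including its logarithmic factor. For sub-Gaussian data with non-degenerate scores we reach this threshold up to a power of the logarithm. In this range the bias of the estimator may dominate its noise. We prove that the bias is almost deterministic, so that it cancels between the two windows.

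## 1. Introduction

A recurring question in neuroimaging and finance is whether the conditional dependence graph of a $p$-dimensional process has changed. The test of Avanesov and Buzun [2] scans $N$ observations with a family $\mathfrak N$ of window sizes, the smallest being $n_-$. Its thresholds come from a bootstrap built on $s$ observations. The main theorem of [2] gives asymptotically exact level when the number $d$ of non-zero entries per row of the precision matrix satisfies
$$d=o\left(\frac{\min\{s^{1/4},\,n_-^{1/2}\}}{|\mathfrak N|^3\log^{10}(pN)}\right).\tag{1.1}$$

The square root is common to this area. De-sparsified estimators are asymptotically normal for $d=o(\sqrt n/\log p)$ [12], and in general this order is necessary for root-$n$ estimation of an entry [14]. Conditions of square-root type also underlie simultaneous confidence regions [4] and two-sample tests [17].

Larger sparsity has been reached in other ways. In regression one can exploit a Gaussian design whose covariance is known or well estimated [3, 13], or change the statistic [9, 18]. Avanesov [1] avoids sparsity by comparing covariance matrices, under the condition $|\mathfrak N|\log^8(pN)=o(\min\{s,n_-\})$. That test no longer measures the break through the entries of the precision matrix.

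We keep the statistic and the bootstrap of [2]. Put $\ell=\log(pN)$ and $m=\min\{s,n_-\}$. Assuming $\ell^7=o(m)$, we prove that the calibration is

- valid for Gaussian data if $d=o(m/\ell^3)$;
- invalid for some Gaussian data if $d\asymp m/\ell^3$;
- valid for sub-Gaussian data with non-degenerate scores if $d\le n_-/\ell^{30}$ and $d=o(s/\ell^3)$;
- valid without that non-degeneracy if $d\le n_-^{3/4}/\ell^4$ and $d=o(s/\ell^3)$.

None of the validity conditions involves $|\mathfrak N|$.

We work under the null hypothesis. Thus $X_1,\dots,X_N\in\mathbb R^p$ are i.i.d. and centered, with covariance $\Sigma^*$ and precision matrix $\Theta^*=(\theta_1^*,\dots,\theta_p^*)$. The level $\alpha\in(0,1)$ is fixed and $N\to\infty$.

Section 2 recalls the procedure. Sections 3 and 4 state the validity and optimality results. Appendices A–E contain the proofs, and Appendix F lists the known results we use.

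## 2. The approach

### 2.1. Definition of the test statistic

Consider $n$ observations and put $\hat\Sigma=n^{-1}\sum_iX_iX_i^T$. For $\gamma\in\mathbb R^{p-1}$, let $\Gamma_u(\gamma)$ have entry $1$ in position $u$ and $-\gamma$ elsewhere. The node-wise lasso minimizes
$$\tfrac12\Gamma_u(\gamma)^T\hat\Sigma\,\Gamma_u(\gamma)+\lambda_n\|\gamma\|_1,\qquad \lambda_n=c_\lambda\sqrt{\ell/n}.$$
With $\hat\Gamma_u$ the optimal vector, put $\hat\tau_u^2=(\hat\Sigma\hat\Gamma_u)_u$. The columns of $\hat\Theta$ are $\hat\theta_u=\hat\Gamma_u/\hat\tau_u^2$, and the de-sparsified estimator is
$$\hat T=\hat\Theta+\hat\Theta^T-\hat\Theta^T\hat\Sigma\hat\Theta .$$
Let $Z_{i,uv}=(X_i^T\theta^*_u)(X_i^T\theta^*_v)-\Theta^*_{uv}$ and $\sigma_{uv}^2=\operatorname{Var}Z_{1,uv}$. The residual term $r$ is defined by
$$\hat T=\Theta^*-\frac1n\sum_iZ_i+r.\tag{2.1}$$

Let $\mathfrak N$ be any set of integers in $[n_-,N/2]$. For $n\in\mathfrak N$ and $n<t\le N-n+1$, compute $\hat T^l_n(t)$ on $\mathcal I_n^l(t)=\{t-n,\dots,t-1\}$ and $\hat T^r_n(t)$ on $\mathcal I_n^r(t)=\{t,\dots,t+n-1\}$. The statistics are
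$$A_n=\max_{t,u,v}\sqrt{\frac n2}\,\frac{|\hat T^l_n(t)-\hat T^r_n(t)|_{uv}}{\sigma_{uv}}.$$

### 2.2. Bootstrap calibration

Fix a set $\mathcal I_s$ of $s$ indices, which may overlap the windows. Compute the mean $\bar X$ and the node-wise estimator $\hat\Theta$ on this set. Draw $X_1^\flat,\dots,X_N^\flat$ with replacement from $\{X_j-\bar X\}_{j\in\mathcal I_s}$ and put
$$Z^\flat_{i,uv}=(\hat\theta_u^TX_i^\flat)(\hat\theta_v^TX_i^\flat)-\hat\Theta_{uv},\qquad 
A_n^\flat=\max_{t,u,v}\frac{\big|\sum_{\mathcal I^l_n(t)}Z^\flat_{i,uv}-\sum_{\mathcal I^r_n(t)}Z^\flat_{i,uv}\big|}{\sqrt{2n}\,\sigma_{uv}}.$$
Define
$$z_n^\flat(\mathrm x)=\inf\{z:\mathbb P^\flat(A_n^\flat>z)\le \mathrm x\},\qquad \alpha^*=\sup\{\mathrm x:\mathbb P^\flat(\exists n:A_n^\flat>z_n^\flat(\mathrm x))\le\alpha\}.$$
The test rejects if some $A_n$ exceeds $x_n^\flat(\alpha)=z_n^\flat(\alpha^*)$.

**Remark 2.1.** Our penalty has the order used in [2] whenever $N\le p^{O(1)}$. We calibrate with the plain node-wise estimator, since neither symmetry nor support recovery is needed.

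## 3. Bootstrap validity

**Assumption 3.1.** For a constant $L$, we have $\mathbb E\exp\{(a^TX_1/L)^2\}\le2$ for all unit vectors $a$. The spectrum of $\Theta^*$ lies in $[1/L,L]$, its rows have at most $d$ non-zero entries, and $\min\sigma_{uv}\ge1/L$.

The last requirement is implicit in [2], whose bounds involve $\max\sigma_{uv}^{-1}$. One part of our theorem also needs the scores of the node-wise regressions to be non-degenerate.

**Assumption 3.2.** For every $u$, $\ \mathbb E[(X_1^T\theta_u^*)^2X_1X_1^T]\succeq L^{-2}I$.

This holds for Gaussian data. After enlarging $L$, it also holds whenever the variables $\xi=X_1^T\theta_u^*$ have uniformly bounded densities. Indeed, for unit $a$ and $t>0$,
$$\mathbb E[\xi^2(a^TX_1)^2]\ge t^2\big(L^{-1}-C\,\mathbb P(|\xi|\le t)^{1/2}\big).$$

**Theorem 3.1.** *Let Assumption 3.1 hold and let $c_\lambda$ be a sufficiently large constant, depending on $L$. Suppose that $\ell^7=o(m)$, that $d\ell^3=o(s)$, and that one of the following holds:*

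*(a) the data are Gaussian and $d\ell^3=o(n_-)$;*

*(b) Assumption 3.2 holds and $d\ell^{30}\le n_-$;*

*(c) $d\ell^4\le n_-^{3/4}$.*

*Then, for every choice of $\mathfrak N$ and $\mathcal I_s$,*
$$\mathbb P\{\forall n\in\mathfrak N:A_n\le x_n^\flat(\alpha)\}\to1-\alpha .$$

Theorems A.1 and C.1 give the rate. In case (a) the error is $O\big((d\ell^3/m)^{1/2}+(\ell^7/m)^{1/4}\big)$.

**Discussion of the validity result.** Case (c) alone contains the range (1.1). Case (b) allows discrete data and dependent coordinates. Theorem 4.1 shows that the sparsity conditions in (a) are exact, so those in (b) are optimal up to the power of $\ell$. We have not optimized the exponent 30, and we do not know whether Assumption 3.2 can be removed from (b). The reduction in Theorem A.1 applies to any estimator, including the graphical lasso, but we prove the nearly linear range only for the node-wise lasso.

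**Sensitivity.** Suppose that $\mathcal I_s$ precedes a break, that both regimes satisfy the assumptions, and that windows of size $n\in\mathfrak N$ fit on both sides. The appendices show that, with probability tending to one, the thresholds are $O(\sqrt\ell)$ and $\|r\|_\infty=O(d\ell/n)$. By (2.1), a change of size $C(\sqrt{\ell/n}+d\ell/n)$ in one entry is then detected. This size tends to zero throughout our range.

**Proof discussion.** The argument has three steps.

1. We show that $r$ concentrates around a deterministic matrix $B_n$, which cancels in $A_n$. For Gaussian data this follows from a Lipschitz bound (Appendix C).
2. For general data we control the effect of adding one observation. The obstacle is the set of coordinates about to enter or leave the active set of the lasso. We bound a weighted count of these coordinates by a Stein-type identity based on exchangeability (Appendix D). Leave-one-out expansions for smooth penalties are familiar from [10], and the continuity argument in the smoothing scale is modelled on proofs of local laws for random matrices [11].
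3. We enclose the random thresholds between deterministic ones, as in [2, 15]. The factor $|\mathfrak N|$ is removed by combining Gaussian isoperimetry with the replication device of Chernozhukov and Chetverikov [5] (Appendix B).

## 4. Optimality result

**Theorem 4.1.** *Fix $c_0>0$ and a sufficiently large $c_\lambda$. Let $\mathfrak N=\{n\}$, $p\ge N^5$, $\ell^7=o(m)$ and $d\ge c_0m/\ell^3$. There are Gaussian distributions satisfying Assumptions 3.1 and 3.2 with $L=3$ for which*
$$\limsup\mathbb P\{A_n>x_n^\flat(\alpha)\}<\alpha\quad\text{if }s\ge2n,$$
$$\liminf\mathbb P\{A_n>x_n^\flat(\alpha)\}>\alpha\quad\text{if }n\ge2s.$$

Thus neither $d\ell^3=o(n_-)$ nor $d\ell^3=o(s)$ can be relaxed for this test. The cause is shrinkage. It changes standard deviations by a relative amount of order $\lambda\sqrt d$, and the maximum is sensitive to relative changes of order $1/\ell$.

## Appendix A. Proof of bootstrap validity result

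**Conventions.** Constants, including those in $\lesssim$, depend only on $L,c_\lambda,\alpha$, and in Appendix E on $c_0$. A statement holds *typically* if, for any fixed $t$, it fails with probability at most $e^{-t\ell}$ once $N$, $c_\lambda$ and the implied constants are large enough. We may intersect $e^{O(\ell)}$ such events, and only one fixed value of $t$ is needed in the end.

We use the norms
$$|q|_*=\|q\|_2+\|q\|_1/\sqrt d,\qquad |q|_d=\max_{|U|\le d}\|q_U\|_2 .$$
Sorting the coordinates of $q$ writes it as a sum of $d$-sparse vectors whose Euclidean norms add up to at most $|q|_*$. Hence $|q^Tq'|\le|q|_*|q'|_d$.

Products of vectors are entrywise, and we identify a vector with its diagonal matrix where convenient. Separating the $d$ largest coordinates of $q$ gives
$$|fq|_*\lesssim|q|_d\qquad\text{if }\|f\|_\infty\lesssim1,\ \|f\|_1\lesssim d.\tag{A.1}$$

*Proof of Theorem 3.1.* Apply Theorem A.1 below. Condition (A.2) is supplied by Theorem C.1, and $R\sqrt\ell\to0$ in all three cases. In case (c), use $d\ell^5/n=(d\ell^{13/4}n^{-3/4})(\ell^7/n)^{1/4}$. Condition (A.3) follows from Lemma C.2(i) and (C.4) with $n=s$. ∎

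**Theorem A.1.** *Let Assumption 3.1 hold, $\ell^7=o(m)$ and $d\ell^3=o(s)$, and allow arbitrary estimators of $\Theta^*$. Suppose that the following hold with probability at least $1-\pi$. For deterministic matrices $B_n$, every window of size $n\in\mathfrak N$ satisfies*
$$\sqrt n\,\|r-B_n\|_\infty\le R.\tag{A.2}$$
*With $\vartheta=\theta^*$ and $\varrho=C\sqrt{d\ell/s}$, the calibration estimator satisfies*
$$\max_u|\hat\theta_u-\vartheta_u|_*\le\varrho,\qquad \max_{u,\,j\in\mathcal I_s}|X_j^T(\hat\theta_u-\vartheta_u)|\le1.\tag{A.3}$$
*Then*
$$\big|\mathbb P\{\forall n:A_n\le x_n^\flat(\alpha)\}-(1-\alpha)\big|\lesssim R\sqrt\ell+(d\ell^3/s)^{1/2}+(\ell^7/m)^{1/4}+\pi .$$

*Proof.* Call deterministic vectors $\vartheta=(\vartheta_u)$ *admissible* if their Euclidean norms are bounded and the products $(X_1^T\vartheta_u)(X_1^T\vartheta_v)$ have variances bounded below. Define $A_n^\vartheta$ by replacing $\hat T_{uv}$ in $A_n$ with the window average of these products.

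The $A_n^\vartheta$ are sup-norms of sub-vectors of one centered sum of independent vectors, indexed by $(n,t,u,v)$. Let $\mathcal G_n^\vartheta$ be the same norms of the Gaussian vector with the same covariance. Then
$$\sup_{(x_n)}\big|\mathbb P(\forall n:A_n^\vartheta\le x_n)-\mathbb P(\forall n:\mathcal G_n^\vartheta\le x_n)\big|\lesssim\ell^3/\sqrt{n_-}.\tag{A.4}$$
To see this, truncate the products at $C\ell$ and recenter. The summands are then $O(\ell/\sqrt{n_-})$, so Lemma F.1 applies. Truncation changes the covariances, and typically the sum, by $O(e^{-\ell})$. Lemmas F.2 and F.3 absorb these changes.

Under (A.2) the matrix $B_n$ cancels, so $|A_n-A_n^{\theta^*}|\lesssim R$. Evaluate (A.4) at the deterministic thresholds of Lemma B.1, shifted by $CR$, and apply Lemma F.2. ∎

## Appendix B. Sandwiching lemma

**Lemma B.1.** *Let $\vartheta$ be admissible, $d\ell^3\lesssim s$ and $\varrho\ge\sqrt{\ell/s}$. Put $\delta=\varrho\sqrt\ell+(\ell^5/m)^{1/4}$ and assume $\delta\sqrt\ell\to0$. There are deterministic $x_n^\pm\lesssim\sqrt\ell$ with*
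$$\mathbb P(\forall n:\mathcal G_n^\vartheta\le x_n^\pm)=1-\alpha+O(\delta\sqrt\ell)$$
*such that, typically, (A.3) implies $x_n^-\le x_n^\flat(\alpha)\le x_n^+$ for all $n$.*

*Proof. Step 1: removing the estimator.* Put $\xi_{ju}=X_j^T\vartheta_u$, and let $\mathbb E_s$ denote the average over $\mathcal I_s$. Typically $\max|\xi_{ju}|\lesssim\sqrt\ell$ and
$$\mathbb E_s[(1+\xi_{jv}^2)(X_j^Tq)^2]\lesssim|q|_*^2\qquad\text{for all }v,q.\tag{B.1}$$
Indeed, for unit $q$ and with $\xi_{jv}$ truncated at $C\sqrt\ell$, the summands have bounded mean and sub-exponential norm $O(\ell)$. Since $s/\ell^2\gtrsim d\ell$, Bernstein's inequality covers a net of the $d$-sparse unit vectors. The decomposition into sparse vectors then gives (B.1).

Under (A.3), typically $|\hat\theta_u^T\bar X|\le|\vartheta_u^T\bar X|+\varrho|\bar X|_d\lesssim\varrho$. Consequently the differences
$$\hat\theta_u^T(X_j-\bar X)\,\hat\theta_v^T(X_j-\bar X)-\xi_{ju}\xi_{jv}$$
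are $O(\sqrt\ell)$ and have empirical second moment $O(\varrho^2)$. Let $A_n^\circ$ be the bootstrap statistic formed from $\xi_{ju}\xi_{jv}$ with the same resampled indices. Bernstein's inequality gives, with $\mathbb P^\flat$-probability at least $1-N^{-3}$,
$$\max_n|A_n^\flat-A_n^\circ|\lesssim\varrho\sqrt\ell+\ell^{3/2}/\sqrt{n_-}\lesssim\delta.\tag{B.2}$$

*Step 2: Gaussian approximation.* By truncation and Bernstein's inequality, the empirical covariances of the products $\xi_{ju}\xi_{jv}$ typically have error $O(\sqrt{\ell/s}+\ell^3/s)=O(\sqrt{\ell/s})$. By Lemmas F.1 and F.3, the joint distribution functions of $(A_n^\circ)$ and $(\mathcal G_n^\vartheta)$ differ by
$$O\big(\ell^3/\sqrt{n_-}+(\ell^5/s)^{1/4}\big)=O(\delta).$$
By (B.2) and Lemma F.2, those of $(A_n^\flat)$ and $(\mathcal G_n^\vartheta)$ differ by $O(\delta\sqrt\ell)$.

The same lemmas apply to $k\lesssim N$ independent bootstrap copies, because the logarithm of the dimension remains $O(\ell)$. Thus
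$$\sup_z\big|\mathbb P^\flat(A_n^\circ\le z)^k-\mathbb P(\mathcal G_n^\vartheta\le z)^k\big|\lesssim\delta.\tag{B.3}$$

*Step 3: quantiles.* Define $z_n(\mathrm x)$ by $\mathbb P(\mathcal G_n^\vartheta>z_n(\mathrm x))=\mathrm x$. For $\mathrm x\in I=[\alpha/(2N),(1+\alpha)/2]$, take $k=\lceil1/\mathrm x\rceil$. Then $(1-\mathrm x)^k$ is bounded away from $0$ and $1$.

The maximum of $k$ independent copies of $\mathcal G_n^\vartheta$ is an $O(1)$-Lipschitz function of a standard normal vector. By Lemma F.4, moving $z_n(\mathrm x)$ by $t\le1$ in either direction changes the distribution function of this maximum by at least $ct$. Together with (B.2) and (B.3), this yields
$$|z_n^\flat(\mathrm x)-z_n(\mathrm x)|\le C\delta\qquad(n\in\mathfrak N,\ \mathrm x\in I).$$

*Step 4: the multiplicity correction.* The function $\Pi(\mathrm x)=\mathbb P(\exists n:\mathcal G_n^\vartheta>z_n(\mathrm x))$ is continuous and non-decreasing, with $\mathrm x\le\Pi(\mathrm x)\le N\mathrm x$. By Steps 2 and 3 and Lemma F.2, its non-decreasing bootstrap counterpart differs from it on $I$ by at most $C'\delta\sqrt\ell$.

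Choose $\mathrm x_\pm\in I$ with $\Pi(\mathrm x_\pm)=\alpha\pm2C'\delta\sqrt\ell$. Then $\mathrm x_-\le\alpha^*\le\mathrm x_+$, and $x_n^\pm=z_n(\mathrm x_\mp)\pm C\delta$ have the required properties. ∎

## Appendix C. Concentration of the residual term

Here and in Appendix D we consider one sample of size $n$, with $\ell^7\le n\le N$. Write $\lambda=\lambda_n$ and assume that $\epsilon=\sqrt{d\ell/n}\to0$.

**Theorem C.1.** *Under Assumption 3.1 there is a deterministic matrix $B_n$ such that typically*
$$\sqrt n\,\|r-B_n\|_\infty\lesssim\begin{cases}\ell\sqrt{d/n}&\text{for Gaussian data},\\ \ell^2\sqrt{d/n}&\text{under Assumption 3.2, if }d\ell^{30}\le n,\\ \ell^2\sqrt{d/n}+d\ell^{7/4}n^{-3/4}&\text{in general.}\end{cases}$$

### C.1. A smoothed estimator

Let $\Gamma_u^*=\theta_u^*/\Theta^*_{uu}=\Gamma_u(\gamma^*)$. Call a positive semi-definite matrix $\hat\Sigma$ *regular* if, for all $q$ and $u$,
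$$|(\hat\Sigma-\Sigma^*)q|_d\le C\epsilon|q|_*,\qquad\|(\hat\Sigma\Gamma_u^*)_{-u}\|_\infty\le\lambda/4 .$$
By Bernstein's inequality and a net of sparse vectors, the sample covariance is typically regular. So is the matrix obtained by omitting one summand while keeping the factor $1/n$.

Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<h\le\lambda$, let $\eta=\eta_h$ be the odd function with $\eta'(w)=\chi((|w|-\lambda)/h)$. Let $\eta_0$ be soft thresholding at $\lambda$. Then $|\eta_h-\eta_{h'}|\le|h-h'|$.

Being non-decreasing and 1-Lipschitz, $\eta_h$ is the proximal map of a convex penalty $P_h\ge\lambda|\cdot|$. Use this penalty in the node-wise problem, and denote the resulting quantities by $\gamma,\Gamma_u,\tau_u^2,\theta_u,r$. The actual estimator corresponds to $h=0$. Smoothing is only a device of the proof.

For a fixed node $u$, put
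$$g=(\hat\Sigma\Gamma_u)_{-u},\qquad w=\gamma+g,\qquad E=\hat\Sigma_{-u,-u}-I,\qquad z_u=e_u-\hat\Sigma\theta_u .$$
The optimality conditions read
$$\gamma=\eta(w),\qquad\Psi(w):=w+E\eta(w)=\hat\Sigma_{-u,u}.$$
A tilde marks quantities computed from a second pair $(\tilde\Sigma,\tilde h)$, and $\Delta f=\tilde f-f$.

**Lemma C.2.** *For regular matrices the following hold.*

*(i) $|\Gamma_u-\Gamma_u^*|_*+|\theta_u-\theta_u^*|_*+|z_u|_d\lesssim\epsilon$ and $\tau_u^2\asymp1$. Only $O(d)$ coordinates satisfy $|w_k|>\lambda/2$.*

*(ii) Let $D$ be diagonal with entries in $[0,1]$, of which $O(d)$ are non-zero. Then $J=(I+ED)^{-1}$ exists, the matrices $G=DJ$ and $M=JE$ are symmetric, $G\succeq0$, and $J^T=I-DM$. Moreover,*
$$|Jq|_d+|Gq|_*\lesssim|q|_d,\qquad|J^Tq|_*+|Mq|_d\lesssim|q|_* .$$

*(iii) If $w^1,w^2$ have $O(d)$ coordinates outside $[-\lambda,\lambda]$, then*
$$|w^1-w^2|_d+|\eta(w^1)-\eta(w^2)|_*\lesssim|\Psi(w^1)-\Psi(w^2)|_d.\tag{C.1}$$
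*In particular, the estimator is unique and*
$$|\Delta w|_d+|\Delta\Gamma_u|_*+|\Delta\theta_u|_*\lesssim|\Delta\hat\Sigma\,\Gamma_u|_d+\sqrt d\,|\Delta h|.\tag{C.2}$$

*Proof.* (i) Let $q=\gamma-\gamma^*$, $S=\operatorname{supp}\gamma^*$ and $g^*=(\hat\Sigma\Gamma_u^*)_{-u}$. We have $|g_k|\le2\lambda$ and $g_k\gamma_k\ge\lambda|\gamma_k|$. Therefore
$$0\le q^T\hat\Sigma_{-u,-u}q=q^T(g^*-g)\le3\lambda\|q_S\|_1-\tfrac34\lambda\|q_{S^c}\|_1 .$$
This gives $|q|_*\le6\|q\|_2$. By regularity the quadratic form is at least $c\|q\|_2^2$, so $|q|_*\lesssim\lambda\sqrt d$. The bounds for $\tau_u^2$, $\theta_u$ and $z_u$ follow from their definitions and regularity.

Split $g^*-g$ into $\Sigma^*_{-u,-u}q$ and $(\hat\Sigma-\Sigma^*)_{-u,-u}q$. The first vector has Euclidean norm $O(\lambda\sqrt d)$, and the second has $|\cdot|_d$-norm $o(\lambda\sqrt d)$. Each therefore has $O(d)$ coordinates above $\lambda/8$ in modulus. Finally, $|w_k|>\lambda/2$ implies $|g_k|>\lambda/2$.

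(ii) On the support $U$ of $D$, define $G_{UU}=(\hat\Sigma_{UU}+D_{UU}^{-1}-I)^{-1}$, and set the other entries of $G$ to zero. Regularity gives $0\preceq G\preceq CI$. Multiplication verifies that $J=I-EG$, $DJ=G$ and $M=E-EGE$. The bounds follow from $|Eq|_d\lesssim|q|_*$.

(iii) Apply (ii) to the diagonal matrix of secant slopes of $\eta$ between $w^1$ and $w^2$. This gives (C.1). For (C.2), use
$$\tilde\Psi(\tilde w)-\tilde\Psi(w)=(\Delta\hat\Sigma\,\Gamma_u)_{-u}+\tilde E(\eta_h-\eta_{\tilde h})(w)$$
and $\Delta\tau_u^2=(\Delta\hat\Sigma\,\Gamma_u+\tilde\Sigma\Delta\Gamma_u)_u$. ∎

Expanding the definition of $r$ gives the identity
$$\Delta r_{uv}=z_u^T\Delta\theta_v+z_v^T\Delta\theta_u-\Delta\theta_u^T\hat\Sigma\Delta\theta_v-\big(\tilde\theta_u^T\Delta\hat\Sigma\,\tilde\theta_v-\theta_u^{*T}\Delta\hat\Sigma\,\theta_v^*\big).\tag{C.3}$$
Take $\Delta\hat\Sigma=0$. Substituting $\tilde\theta=\theta^*$ shows that $\|r\|_\infty\lesssim\epsilon^2$. Using (C.2) instead shows that smoothing at scale $h$ changes each entry of $r$ by $O(\epsilon h\sqrt d)$.

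### C.2. Adding one observation

Let $\hat\Sigma=n^{-1}\sum_{i<n}X_iX_i^T$ and $\tilde\Sigma=\hat\Sigma+X_nX_n^T/n$, with the same $h$. Write
$$\mathcal F=\sigma(X_1,\dots,X_{n-1}),\quad x=(X_n)_{-u},\quad\xi=X_n^T\Gamma_u^*,\quad\tilde\xi=X_n^T\tilde\Gamma_u .$$
For every $\mathcal F$-measurable $q$, typically $|X_n^Tq|\lesssim\sqrt\ell\,\|q\|_2$. In particular $|X_n|_d\lesssim\sqrt{d\ell}$. By (C.2) and Lemma C.2(i), typically
$$|\Delta\Gamma_u|_*+|\Delta\theta_u|_*\lesssim\sqrt d\,\ell/n,\qquad|\tilde\xi-\xi|+|X_n^T(\tilde\theta_u-\theta_u^*)|\lesssim\epsilon\sqrt\ell.\tag{C.4}$$

Let $\mathcal A$ consist of the vectors
$$Ee_l\ \ (l\ne u),\qquad\hat\Sigma_{-u,u},\qquad(z_v)_{-u}/\epsilon\ \ (v\le p),$$
viewed as functions of $\hat\Sigma$. Each satisfies $|a|_d\lesssim1$ for regular $\hat\Sigma$. By (C.4), typically
$$|\Delta a|_d\lesssim\epsilon/\sqrt d.\tag{C.5}$$

For $h>0$, use Lemma C.2(ii) with $D=\eta'(w)$, and put $\operatorname{rem}(q)=\eta(w+q)-\eta(w)-Dq$. Then
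$$\Psi(w+q)-\Psi(w)=J^{-1}q+E\operatorname{rem}(q),\qquad\Psi(\tilde w)-\Psi(w)=\tilde\xi x/n.\tag{C.6}$$
It follows that
$$a^T\Delta\gamma=\tilde\xi\,x^TGa/n+(Ja)^T\operatorname{rem}(\Delta w).\tag{C.7}$$
Typically $|\xi|+|\tilde\xi|+|x^TGa|+\|Jx\|_\infty\lesssim\sqrt\ell$.

### C.3. Proof of Theorem C.1

*Gaussian data.* Take two data matrices $\mathbf X,\tilde{\mathbf X}$ with regular sample covariances, and put $t=n^{-1/2}\|\Delta\mathbf X\|_F$. Then $|q^T\Delta\hat\Sigma q'|\lesssim t|q|_*|q'|_*$ for all $q,q'$. Lemma C.2 gives $|\Delta\theta_u|_*\lesssim\min\{t,\epsilon\}$, so (C.3) gives $|\Delta r_{uv}|\lesssim\epsilon t$.

Extend $r_{uv}$ from the regular set to all data matrices with the same Lipschitz constant $O(\epsilon/\sqrt n)$. By Gaussian concentration, the extension is typically within $O(\epsilon\sqrt{\ell/n})$ of its mean. This is the first bound.

*Reduction for the other cases.* Suppose that, at some scale $h$ and for some $\Lambda\ge1$, typically
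$$|a^T\Delta\gamma|\lesssim\Lambda\ell/n\qquad\text{for all }u\text{ and }a\in\mathcal A.\tag{C.8}$$
Then $\Delta\tau_u^2=X_{nu}\tilde\xi/n-\hat\Sigma_{u,-u}\Delta\gamma=O(\Lambda\ell/n)$. Hence
$$z_v^T\Delta\theta_u=-\tilde\tau_u^{-2}(z_v)_{-u}^T\Delta\gamma+z_v^T\Gamma_u\,\Delta(\tau_u^{-2})=O(\Lambda\epsilon\ell/n).$$
By (C.3) and (C.4), also $|\Delta r_{uv}|\lesssim\Lambda\epsilon\ell/n$.

Let $f$ be the smoothed $r_{uv}$, set to zero for non-regular matrices, so that $|f|\le1$. Let $f_i$ be its version without $X_i$, and let $\mathbb E_i$ denote conditioning on $X_1,\dots,X_i$. Then
$$f-\mathbb Ef=\sum_i(\mathbb E_i-\mathbb E_{i-1})(f-f_i).$$
Clip each $f-f_i$ at $C\Lambda\epsilon\ell/n$. Azuma's inequality controls the clipped parts. The remaining parts are bounded and typically zero, so Markov's inequality makes their contribution negligible. Adding the smoothing error, the actual residual typically satisfies
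$$\sqrt n\,\|r-B_n\|_\infty\lesssim\Lambda\epsilon\ell^{3/2}+\epsilon h\sqrt{nd}.\tag{C.9}$$

*Non-degenerate scores.* Proposition D.1 gives (C.8) with $\Lambda=1$ and $h=\ell^{14}/n$. Then (C.9) is the second bound.

*General case.* Put $q=\tilde\xi Jx/n$, so that typically $\|q\|_\infty\lesssim\ell/n$. The vector $\operatorname{rem}(q)$ has $O(d)$ non-zero entries, each $O(\ell^2/(n^2h))$. By (C.6), $\Psi(w+q)-\Psi(\tilde w)=E\operatorname{rem}(q)$. Hence (C.1) gives
$$|\Delta\gamma-\tilde\xi Gx/n|_*\lesssim\sqrt d\,\ell^2/(n^2h).$$
So (C.8) holds with $\Lambda=1+\sqrt d\,\ell/(nh)$. Choose $h=\ell^{5/4}n^{-3/4}$ in (C.9). ∎

## Appendix D. Coordinates near the threshold

**Proposition D.1.** *Let Assumptions 3.1 and 3.2 hold and let $d\ell^{30}\le n$. Then (C.8) holds with $\Lambda=1$ at the scale $h_*=\ell^{14}/n$.*

Fix $u$. We vary $h$ over $[h_*,h_0]$, where $h_0=\lambda/(2\ell)$. The vectors $z_v$ in $\mathcal A$ are always computed at $h_*$. Put
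$$\zeta=\ell^{-10},\qquad K=\ell^6,\qquad\nu=\ell^{-4},\qquad\kappa=1/(nh).$$
Then $\nu=K\zeta=\ell^2/K$ and $\max\{\epsilon,\kappa\}\le\nu\zeta$.

### D.1. A weighted count

Define
$$\psi(t)=\kappa\exp\big(-C_0\big||t|-\lambda-h\big|/h\big),\qquad\phi(t)=n\int_0^t\psi,\qquad F(t)=\eta''(t)/n.$$
The same letters denote the vectors of values at the coordinates of $w$.

We have $|F|\lesssim\psi$ and $|\eta'''|+|\phi''|\lesssim n^2\kappa\psi$. The function $\log\psi$ is $O(n\kappa)$-Lipschitz. For $|t|\le\lambda/2$, both $|\phi|$ and $\psi/\kappa$ are at most $e^{-\ell}$. By Lemma C.2(i), the vectors $\phi$ and $\psi/\kappa$ may therefore serve as $f$ in (A.1).

On the support of $F$ we have $|\phi|\le\psi/(C_0\kappa)$. The entries of $M$ are bounded, so we can fix the constant $C_0\ge1$ to ensure that
$$|M_{kk}F_k\phi_k|\le\psi_k/4.\tag{D.1}$$

For $a\in\mathcal A$ put $b=Ja$. In view of (C.7), we need to bound $\|\psi b\|_1$. We replace $|b|$ by a majorant that changes slowly when an observation is added. With entrywise absolute values and square roots, define
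$$Q=|M|\operatorname{diag}\psi,\qquad y=\sum_{j\ge0}(KQ)^j\big(|b|+d^{-1/2}\mathbf 1\big),$$
$$\rho=y-|b|=d^{-1/2}\mathbf 1+KQy,\qquad\omega=\sqrt{b^2+\rho^2}.$$
The weighted count is
$$W(a)=\|\psi\omega\|_1,\qquad W^*=\max_{a\in\mathcal A}W(a).$$
Set $W=\infty$ if $\hat\Sigma$ is not regular or the series diverges. The choice $a=Ee_l$ gives $b=Me_l$, so
$$\max_l\|\psi Me_l\|_1\le W^*.\tag{D.2}$$
If $W^*\le4\zeta$, then $|\omega|_d\lesssim1+K\|\psi y\|_1\lesssim1$, and hence $|\phi\omega|_*\lesssim1$.

The matrix $\Omega=\mathbb E[\xi^2xx^T]$ has a bounded inverse by Assumption 3.2. Put
$$\bar E=\Sigma^*_{-u,-u}-I,\qquad\bar H=I+\bar ED,\qquad V=\Omega^{-1}\bar H(\phi\omega).$$

### D.2. One-step expansion

**Lemma D.2.** *Fix $h$ and $a$. On the event $W^*\le4\zeta$, typically:*

*(i) $|a^T\Delta\gamma|\lesssim\ell/n$;*

*(ii) $|\Delta W(a)|\le\delta:=C\nu\zeta^2\ell$;*

*(iii) $\xi x^T\tilde V=U+O(\zeta\ell^{-2})$ and $|U|\lesssim\ell$.*

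*Here $U$ is a random variable with $\mathbb E[U\mid\mathcal F]\ge W(a)/2$ and $\mathbb E[U^2\mid\mathcal F]\lesssim1$ on that event.*

*Proof. Step 1: the increment of $w$.* On the cube $\|q\|_\infty\le C_1\ell/n$ we have $|\operatorname{rem}(q)|\lesssim\psi\ell^2/n$ entrywise. By (D.2) and the symmetry of $M$, it follows that $\|M\operatorname{rem}(q)\|_\infty\lesssim\zeta\ell^2/n$. For a large constant $C_1$, the continuous map
$$q\mapsto\tilde\xi Jx/n-M\operatorname{rem}(q)$$
therefore sends the cube into itself. By Brouwer's theorem it has a fixed point, which equals $\Delta w$ by (C.6) and (C.1). Now (C.7) proves (i).

Put $\dot w=\xi Jx$. Entrywise, $\dot w=O(\ell)$ and $n\Delta w=\dot w+O(\zeta\ell^2)$. Taylor's formula gives
$$\Delta D=F\dot w+O(\zeta\ell^2\psi),\qquad\Delta\phi=\psi\dot w+O(\zeta\ell^2\psi),\qquad\Delta\psi=O(\kappa\ell\psi).\tag{D.3}$$

*Step 2: the increment of $b$.* Subtracting the equations $(I+ED)b=a$ for the two samples gives both
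$$\Delta b=-\tilde M\,\Delta D\,b+f_1,\qquad f_1=\tilde J(\Delta a-xx^TDb/n),\tag{D.4}$$
and
$$\Delta b=-M\,\Delta D\,\tilde b+f,\qquad f=J(\Delta a-xx^T\tilde D\tilde b/n).\tag{D.5}$$
Since $Db=Ga$, (C.5) gives $|f_1|_d\lesssim\epsilon/\sqrt d$.

Put $\mu=\max_l\|\psi\tilde Me_l\|_1$. By (D.4), $\|\psi\Delta b\|_1\lesssim\mu\zeta\ell+\kappa\epsilon$. Applied to $a=Ee_l$, this gives $\mu\le4\zeta+C\mu\zeta\ell+C\kappa\epsilon$. Thus $\mu\lesssim\zeta$ and, for every $a$,
$$\|\psi\Delta b\|_1\lesssim\zeta^2\ell.\tag{D.6}$$
With $\beta=F\dot wb$, we obtain
$$\Delta D\,\tilde b=\beta+\beta_1,\qquad\|\beta\|_1\lesssim\zeta\ell,\qquad\|\beta_1\|_1\lesssim\zeta^2\ell^2\le\nu\zeta.\tag{D.7}$$
From (D.5) and $J^T=I-DM$,
$$(1+x^TGx/n)\,x^T\tilde D\tilde b=x^TGa+(Jx)^T\Delta D\,\tilde b+x^TG\Delta a=O(\sqrt\ell).$$
As $G\succeq0$, it follows that $|f|_d\lesssim\epsilon/\sqrt d$ too.

*Step 3: the increment of $\rho$.* By (D.6) and $\mu\lesssim\zeta$, the series for $\tilde y$ converges and $\|\tilde\psi\tilde y\|_1\lesssim\zeta$. Identity (D.5) gives the entrywise bounds
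$$|\tilde b|\le|b|+C\ell Q|\tilde b|+C\epsilon d^{-1/2}\mathbf 1,\qquad|\tilde M|\le|M|+C\ell Q|\tilde M|+C\epsilon d^{-1/2}\mathbf 1\mathbf 1^T.$$
Insert them in $\tilde y=|\tilde b|+d^{-1/2}\mathbf 1+K|\tilde M|(\tilde\psi\tilde y)$. With $K_1=K+C\ell$, we get
$$\tilde y\le|b|+(1+C\epsilon)d^{-1/2}\mathbf 1+K_1Q\tilde y .$$

Iterate this inequality. For $j\le\ell$ we have $(K_1/K)^j\le1+C\nu$. By (D.2), the $j$-th term has sup-norm at most $(C\nu)^j$, so the terms with $j>\ell$ add up to at most $\nu d^{-1/2}$. Therefore
$$(1+C\epsilon)d^{-1/2}\mathbf 1+K_1Q\tilde y\le(1+C\nu)\rho .$$
With (D.5), this yields $|\Delta b|\lesssim\nu\rho$ and $\tilde\rho\le(1+C\nu)\rho$. The same argument based on (D.4) exchanges the two samples. Hence, entrywise,
$$|\Delta b|+|\Delta\rho|\lesssim\nu\rho.\tag{D.8}$$

Next,
$$\Delta\rho=K|M|\,\Delta(\psi y)+K(\Delta|M|)(\tilde\psi\tilde y).\tag{D.9}$$
By (D.2) and (D.6), $\|\psi\Delta\rho\|_1\lesssim\nu\|\Delta(\psi y)\|_1+\nu\zeta^2\ell$. Also $\|\Delta(\psi y)\|_1\le C\zeta^2\ell+\|\psi\Delta\rho\|_1$. Together these give
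$$\|\Delta(\psi y)\|_1\lesssim\zeta^2\ell,\qquad\|\psi\Delta\rho\|_1\lesssim\nu\zeta^2\ell.\tag{D.10}$$

Put $\varsigma=b/\omega$ and write $\Delta\omega=\varsigma\Delta b+\mathsf e$. Thus
$$\mathsf e_k=\sqrt{(b_k+\Delta b_k)^2+(\rho_k+\Delta\rho_k)^2}-\omega_k-\varsigma_k\Delta b_k .$$
On the box (D.8), $\mathsf e_k$ is an $O(1)$-Lipschitz function of $(\nu\Delta b_k,\Delta\rho_k)$ that vanishes at the origin.

*Step 4: proof of (ii).* We have
$$\Delta W=(\Delta\psi)^T\tilde\omega+\psi^T\mathsf e+(\psi\varsigma)^T(f-M\beta_1)-(\psi\varsigma)^TM\beta .$$
The first three terms are $O(\nu\zeta^2\ell)$ by (D.3), (D.6), (D.7) and (D.10). The last equals $-\xi x^TJ^Tq$, where $q$ is the entrywise product of $Fb$ and $M(\psi\varsigma)$. This vector is $\mathcal F$-measurable and $|q|_*\lesssim\kappa\zeta$. So the last term is typically $O(\kappa\zeta\ell)=O(\nu\zeta^2\ell)$.

*Step 5: linearizing $\phi\Delta\omega$.* Say that a random vector has *size* $t$ if it typically lies in an $\mathcal F$-measurable set containing $0$, of Euclidean radius $O(t)$ and Gaussian width $O(t\sqrt\ell)$. An $\mathcal F$-measurable vector of norm $O(t)$ is an example. We use three rules.

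- A linear combination of $e^{O(\ell)}$ vectors of size $t$, with arbitrary random coefficients of $\ell_1$-norm $O(t')$, has size $tt'$. This follows from Gaussian concentration and the invariance of width under convex hulls.
- An $\mathcal F$-measurable $O(1)$-Lipschitz function of one or two vectors of size $t$, vanishing at the origin, has size $t$. This follows from the Sudakov–Fernique inequality.
- If $q$ has size $t$, then typically $|x^T\Omega^{-1}\bar Hq|\lesssim t\sqrt\ell$, by Lemma F.5.

The vectors $\phi Me_l$ and $e_l$ have size $1$, and $\|\phi f\|_1\lesssim\epsilon$. By (D.5) and (D.7), $\phi\Delta b$ has size $\zeta\ell$, and $\phi(\Delta b+M\beta)$ has size $\nu\zeta$.

Taking $a=Ee_l$ and using the second rule, $\phi\,\Delta|Me_l|$ has size $\zeta\ell$. By (D.9) and (D.10), $\phi\Delta\rho$ then has size $K\zeta^2\ell=\nu\zeta\ell$. By the second rule, so does $\phi\mathsf e$. We conclude that
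$$\phi\Delta\omega+\phi\varsigma M\beta\quad\text{has size }\nu\zeta\ell.\tag{D.11}$$

*Step 6: proof of (iii).* We have the identity
$$\Omega\,\Delta V=\bar E(\Delta D\,\tilde\phi\tilde\omega)+\bar H(\Delta\phi\,\tilde\omega)+\bar H(\phi\Delta\omega).$$
By (D.3) and (D.8), the first two bracketed vectors equal $F\dot w\phi\omega$ and $\psi\dot w\omega$, up to $O(\nu\zeta\ell)$ in $\ell_1$-norm. The vectors $\bar E\Omega^{-1}x$ and $\bar H^T\Omega^{-1}x$ typically have sup-norm $O(\sqrt\ell)$. Using (D.11) for the third vector, we obtain $\xi x^T\tilde V=U+O(\nu\zeta\ell^2)$, where
$$U=\xi x^TV+\xi^2x^T\Omega^{-1}\mathcal QJx,$$
$$\mathcal Q=\bar E\operatorname{diag}(F\phi\omega)+\bar H\operatorname{diag}(\psi\omega)-\bar H\operatorname{diag}(\phi\varsigma)M\operatorname{diag}(Fb).$$
Since $\|V\|_2\lesssim1$ and $\|\mathcal Qe_l\|_2\lesssim\psi_l\omega_l$, the bounds on $|U|$ and on its second moment follow.

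Finally, $\mathbb E[\xi x]=0$, so $\mathbb E[U\mid\mathcal F]=\operatorname{tr}(J\mathcal Q)$. Replace $\bar E$ by $E$, and accordingly $\bar H$ by $J^{-1}$. By regularity, this changes the $l$-th diagonal entry of $J\mathcal Q$ by $O(\epsilon\psi_l\omega_l)$. Therefore
$$\operatorname{tr}(J\mathcal Q)=\sum_l\big[\psi_l\omega_l+M_{ll}F_l\phi_l(\omega_l-\varsigma_lb_l)\big]+O(\epsilon W)\ge W/2,$$
by (D.1) and $0\le\omega_l-\varsigma_lb_l\le\omega_l$. ∎

### D.3. Proof of Proposition D.1

We show that $W^*$ is small at $h_0$ and typically cannot cross the level $2\zeta$ as $h$ decreases.

*A grid of scales.* Let $\hat\Sigma$ be regular. At $h_0$ we have $\kappa\sqrt d\lesssim\epsilon$, so $\|\psi q\|_1\lesssim\epsilon|q|_d$ for all $q$. Hence $W^*\le C\epsilon\le\zeta$ at this scale.

By (C.2), the quantities $w,\psi,D,M,b$ are $e^{O(\ell)}$-Lipschitz in $h$. The same holds for $W^*$ while it is at most $4\zeta$, because the series then converges geometrically. Choose a deterministic grid of $e^{O(\ell)}$ scales from $h_0$ down to $h_*$, so fine that from any value at most $3\zeta$, $W^*$ changes by at most $\zeta/2$ in one step.

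*A stable statistic.* Fix a grid point $h$ and $a\in\mathcal A$. Let $\bar W$ be the maximum of $W^*$ over grid points in $[h,h_0]$, and put
$$\Upsilon=\min\{W(a)-\zeta,\ 3\zeta-\bar W\}.$$
The following statements hold typically. If $\bar W\le3\zeta$, Lemma D.2(ii) gives $|\Delta\Upsilon|\le\delta$. If $\bar W>3\zeta$, then $\Upsilon<0$. In that case, applying the lemma at the first grid point where $W^*>3\zeta$ gives $\tilde\Upsilon\le\delta$.

Put $\mathcal B_j=\{\Upsilon\ge j\delta\}$, $\tilde{\mathcal B}_j=\{\tilde\Upsilon\ge j\delta\}$ and $P_j=\mathbb P(\mathcal B_j)$. We have shown that, for $j\ge2$, typically
$$\mathcal B_{j+1}\subset\tilde{\mathcal B}_j\subset\mathcal B_{j-1}.$$

*Exchangeability.* Below, $\pi$ denotes contributions of atypical events. The integrands have second moments $O(p)$. By Cauchy–Schwarz, we may therefore take $\pi\le e^{-t\ell}$ for any fixed $t$.

Both $\tilde V$ and $\tilde\Upsilon$ are symmetric functions of $X_1,\dots,X_n$. So in $\mathbb E[\xi x^T\tilde V;\tilde{\mathcal B}_j]$ we may replace $\xi x$ by its sample average $\bar g=(\tilde\Sigma\Gamma_u^*)_{-u}$. By Bernstein's inequality, $\Omega^{-1}\bar g$ and $\bar E\Omega^{-1}\bar g$ typically have sup-norm $O(\sqrt{\ell/n})$. On $\tilde{\mathcal B}_j$ we have $\|\tilde\phi\tilde\omega\|_1\lesssim\sqrt d$. Hence
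$$\mathbb E[\xi x^T\tilde V;\tilde{\mathcal B}_j]\le C\epsilon P_{j-1}+\pi .$$
The event $\mathcal B_{j+1}$ is $\mathcal F$-measurable, so Lemma D.2(iii) gives
$$\tfrac\zeta2P_{j+1}\le\mathbb E[U;\mathcal B_{j+1}]\le C(\epsilon+\zeta\ell^{-2})P_{j-1}+C\ell(P_{j-1}-P_{j+1})+\pi .$$
Since $\epsilon=o(\zeta)$, this implies
$$P_{j+1}\le(1-c\zeta/\ell)P_{j-1}+\pi .$$

*Conclusion.* Here $\zeta/\ell=\ell^{-11}$ and $\zeta/\delta\asymp\ell^{13}$. Iteration gives
$$\mathbb P(\Upsilon\ge\zeta/2)\le e^{-c\ell^2}+C\ell^{13}\pi .$$
So typically $\Upsilon<\zeta/2$ for every grid point and every $a$. If $W^*$ ever exceeded $2\zeta$, then at the first such grid point we would have $2\zeta<W^*=\bar W\le5\zeta/2$. The maximizing $a$ would then give $\Upsilon\ge\zeta/2$. Thus typically $W^*\le2\zeta$ at $h_*$, and Lemma D.2(i) completes the proof. ∎

## Appendix E. Proof of optimality result

*The model.* Choose $k=5^j+1$ with $c_0m/(6\ell^3)\le k\le c_0m/\ell^3$. Paley's construction gives a symmetric $k\times k$ matrix $H$ with $H^2=I$, zero diagonal and other entries $\pm(k-1)^{-1/2}$. Let $\Theta^*$ consist of $\lfloor p/k\rfloor$ diagonal blocks $I+H/2$, followed by an identity block. The assumptions hold with sparsity $k$. Call $(u,v)$ a *cross pair* if $u$ and $v$ lie in different full blocks.

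*The population lasso.* Put $\mu=\lambda\sqrt{k-1}$, which is $O(1/\ell)$ for both $\lambda_n$ and $\lambda_s$. On a block, $\Sigma^*=\frac43(I-H/2)$. The vector $\Gamma_u=e_u+(\frac12-\frac34\mu)He_u$ satisfies
$$\Sigma^*\Gamma_u=(1+\mu/2)e_u-\mu He_u .$$
These are the optimality conditions of the lasso with $\hat\Sigma=\Sigma^*$. The resulting columns $\vartheta_u=\Gamma_u/(1+\mu/2)$ satisfy, on each block,
$$(\vartheta_u^T\Sigma^*\vartheta_v)_{u,v}=\mathsf v\,\big[I+(\tfrac12+O(\mu))H\big],\qquad\mathsf v=\frac{1+3\mu^2/4}{(1+\mu/2)^2}=1-\mu+O(\mu^2).\tag{E.1}$$
On the identity block put $\vartheta_u=e_u$. Write $\mathsf v_n,\mathsf v_s$ for the values of $\mathsf v$ at $\lambda_n,\lambda_s$.

*The sample lasso.* First compute it within the block of $u$. Given that block, each outside coordinate of $\hat\Sigma\hat\Gamma_u$ is centered normal, typically with variance at most $2/n$. So it is typically below $\lambda_n$ in modulus, and the block solution solves the full problem. By (C.2) applied within the block, typically
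$$|\hat\theta_u-\vartheta_u|_*\lesssim\sqrt{(k+\ell)/n}\lesssim\sqrt{k/n}\lesssim\ell^{-3/2}.\tag{E.2}$$

For a cross pair, $\hat T_{uv}=-n^{-1}(\mathbf X\hat\theta_u)^T\mathbf X\hat\theta_v$, where $\mathbf X$ is the data matrix of the window. For the block solutions, the vectors $\mathbf X(\hat\theta_u-\vartheta_u)$ and $\mathbf X\hat\theta_v$ are independent and have rotation invariant laws in $\mathbb R^n$. The cosine of their angle is therefore typically $O(\sqrt{\ell/n})$. The same applies to $\mathbf X\vartheta_u$ and $\mathbf X(\hat\theta_v-\vartheta_v)$. Hence replacing $\hat\theta$ by $\vartheta$ changes $\sqrt n\,\hat T_{uv}$ by $O(1/\ell)$.

*The statistic.* Let $\mathcal G$ be $\mathcal G_n^{\theta^*}$ restricted to cross pairs. By (E.1) and Wick's formula, the Gaussian coordinates for $\vartheta$ at cross pairs, divided by $\mathsf v$, have covariances within $O(\lambda)$ of those for $\theta^*$. By the argument for (A.4) and Lemmas F.2 and F.3, the maximum in $A_n$ over cross pairs is within Kolmogorov distance $o(1)$ of $\mathsf v_n\mathcal G$.

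The variable $\mathcal G$ is the maximum of $k_0=\binom{\lfloor p/k\rfloor}2\gtrsim p^{8/5}$ i.i.d. variables, one for each pair of blocks. Hence $\mathcal G>\sqrt{3.1\log p}$ with probability tending to one. The remaining pairs contribute at most $3pkN\le3p^{7/5}$ coordinates. By Theorem C.1 and the argument for (A.4), their maximum is below $\sqrt{3\log p}$ with probability tending to one. So $A_n$ itself is within Kolmogorov distance $o(1)$ of $\mathsf v_n\mathcal G$.

*The threshold.* Apply Lemma B.1 with $\vartheta$ computed at $\lambda_s$ and $\varrho\asymp\sqrt{k/s}$. Condition (A.3) follows from (E.2), (C.4) and $\|\vartheta_u-\theta_u^*\|_2\lesssim1/\ell$. As above, $\mathcal G_n^\vartheta$ is within Kolmogorov distance $o(1)$ of $\mathsf v_s\mathcal G$. Thus $x_n^\flat(\alpha)$ typically lies between $\mathsf v_sz_-$ and $\mathsf v_sz_+$, where $z_\pm\asymp\sqrt\ell$ are deterministic and $\mathbb P(\mathcal G>z_\pm)\to\alpha$.

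*Conclusion.* Up to $o(1)$, the rejection probability lies between the two values $\mathbb P(\mathcal G>z_\pm\mathsf v_s/\mathsf v_n)$. By (E.1), $\mathsf v_s/\mathsf v_n-1$ has exact order $1/\ell$ and the sign of $s-n$. So $z_\pm$ is shifted by at least $c\ell^{-1/2}$ in that direction.

Write $\mathbb P(\mathcal G\le z)=(1-\pi(z))^{k_0}$. Then $k_0\pi(z_\pm)\to-\log(1-\alpha)$, so $\Phi^{-1}(1-\pi(z_\pm))\asymp\sqrt\ell$. By Lemma F.4, an upward shift multiplies $\pi$ by at most $e^{-c}$, and a downward shift multiplies it by at least $e^{c}$. Both claims follow. ∎

## Appendix F. Known results

In Lemmas F.1–F.3 the dimension is $P\ge2$ and the distance is the supremum over rectangles. The coordinate variances of the sum and of the Gaussian vectors are bounded below by a positive constant, on which $C$ may depend.

**Lemma F.1 (Gaussian approximation; [8, Theorem 1]).** *Consider a sum of independent centered vectors, each of sup-norm at most $t\le1$. Its distance from the Gaussian vector with the same mean and covariance is at most $Ct\log^{3/2}P\,\sqrt{\log(e/t)}$.*

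This result is from a recent preprint. With [7, Theorem 2.1] in its place, our proofs give Theorems 3.1 and 4.1 under $\ell^9=o(m)$.

**Lemma F.2 (Nazarov's inequality; [6, Lemma A.1]).** *Moving every face of a rectangle by at most $t$ changes its probability under a centered Gaussian law by at most $Ct\sqrt{\log P}$.*

**Lemma F.3 (Gaussian comparison; [7, Proposition 2.1]).** *Two centered Gaussian vectors whose covariances differ entrywise by at most $t$ are at distance at most $C\sqrt t\log P$.*

**Lemma F.4 (Gaussian isoperimetry; [16, Section 5.2]).** *If $Y$ is a $K$-Lipschitz function of a standard normal vector, then for $t\ge0$,*
$$\Phi^{-1}(\mathbb P(Y\le z+t))\ge\Phi^{-1}(\mathbb P(Y\le z))+t/K .$$

**Lemma F.5 (Talagrand's comparison; [16, Theorems 8.5.5 and 8.6.1]).** *Let $x$ be a centered vector with sub-Gaussian constant $L$. Let $T\ni0$ have Gaussian width $w(T)=\mathbb E\sup_{q\in T}g^Tq$, where $g$ is standard normal. With probability at least $1-2e^{-t^2}$,*
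$$\sup_{q\in T}|x^Tq|\le CL\Big(w(T)+t\sup_{q\in T}\|q\|_2\Big).$$
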